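\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{choice}[thm]{Choice}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mt}{\mathcal M^{\mathrm{tft}}}
\newcommand{\Mp}{\mathcal M^{\mathrm{para}}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Adiabatic gluing by straightening the flow]{Adiabatic gluing of Floer trajectories by straightening the gradient flow}
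\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the adiabatic gluing theorem of Oh and Zhu, which recovers Floer trajectories from thimble-flow-thimble configurations. Composing a trajectory with the gradient flow shrinks the gradient segment to a node. The Floer equation then splits into two equations on a fixed Banach space, and these converge in $C^1$ to the equations of the two thimbles. Existence follows from the inverse function theorem, and surjectivity from a linear decomposition of Laurent type. The joint points need not be immersed, and the segment may have length zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that the Hamiltonian of a Floer cylinder equals $\e f$ on a neck of length about $2l/\e$. As $\e\to0$, the neck can collapse onto a gradient segment of $f$, leaving two surfaces joined by an arc. Configurations of this kind underlie the PSS map \cite{PSS} and the pearl complex \cite{BC}. Oh and Zhu \cite{OZ} proved that the collapse can be reversed, and that the resulting gluing map accounts for all nearby trajectories.

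Their proof separates the zero Fourier mode on the neck from the higher modes. It combines three kinds of weights, patches three right inverses, and obtains surjectivity from a three-interval argument. The purpose of this paper is to give a proof that needs none of these steps.

\subsection{The problem and the main result}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$. Put $S^1=\R/\mathbb Z$ and $Z=\R\times S^1$. The Floer equation for a Hamiltonian $K$ and a compatible almost complex structure $J$, both depending on the point of $Z$, is
\begin{equation}\label{eq:floer}
\p_\tau u+J(u)\bigl(\p_tu-X_K(u)\bigr)=0 .
\end{equation}
Fix a compatible $J_0$ and a Morse function $f$, and let $\phi^\sigma$ be the flow of $J_0X_f=-\operatorname{grad}f$.

Let $(K_\pm,J_\pm)$ be smooth data on $Z$, written in coordinates $(s,t)$, that equal $(0,J_0)$ for $\pm s\le0$ and are independent of $s$ for $\pm s\ge1$. Let $z_\pm$ be nondegenerate one-periodic orbits of the limiting Hamiltonians. Form $\Sigma_\pm\cong\C$ by adding to $Z$ a point $o_\pm$ at $s=\mp\infty$. A \emph{thimble} is a smooth map $u_\pm:\Sigma_\pm\to M$ that solves \eqref{eq:floer} for $(K_\pm,J_\pm)$, has finite energy, and tends to $z_\pm$ as $s\to\pm\infty$.

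\begin{defn}
Fix $l\ge0$ and a homotopy class $B$ of cylinders from $z_-$ to $z_+$. Let $\Mt$ be the set of triples $m=(u_-,\chi,u_+)$ with concatenation in the class $B$, where $u_\pm$ are thimbles and
\[
\chi(\sigma)=\phi^\sigma(\chi(0))\quad(|\sigma|\le l),\qquad \chi(\pm l)=u_\pm(o_\pm).
\]
We call $m$ \emph{transversal} if $u_\pm$ are Fredholm regular and the map $(u_-,u_+)\mapsto(\phi^{2l}u_-(o_-),u_+(o_+))$ is transverse to the diagonal of $M\times M$ at $m$.
\end{defn}

One may also prescribe the homotopy classes of $u_\pm$ separately, as in \cite{OZ}. This selects an open and closed subset of $\Mt$ and changes nothing in the proof.

\begin{choice}[Floer data]
Let $R=R(\e)$ and $T=T(\e)>R+1$ be positive smooth functions of small $\e>0$ such that
\begin{equation}\label{eq:RT}
R\to\infty,\qquad \e R\to l,\qquad T-R\to\infty\qquad(\e\to0).
\end{equation}
Let $\kappa_\e(\tau)$ be smooth in $(\e,\tau)$, with $|\kappa_\e|\le1$, equal to $1$ for $|\tau|\le R$ and to $0$ for $|\tau|\ge R+1$. Put
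\[
(K_\e,J_\e)(\tau,t)=\begin{cases}(\e\kappa_\e(\tau)f,\,J_0)&|\tau|\le T,\\ (K_\pm,J_\pm)(\tau\mp T,t)&\pm\tau\ge T.\end{cases}
\]
\end{choice}

The family of \cite{OZ} is the case $l>0$, $R=l/\e$, $T=R+\mathrm{const}\cdot\log(1+l/\e)$; there $T$ is called $\tau(\e)$. Let $\MM^\e$ be the space of finite energy solutions of \eqref{eq:floer} for $(K_\e,J_\e)$, from $z_-$ to $z_+$, in the class $B$. Put
\[
\Mp=\{(\e,u)\mid \e>0,\ u\in\MM^\e\},\qquad \Mb=\Mt\sqcup\Mp,
\]
and set $\e=0$ on $\Mt$.

\begin{defn}[Topology]\label{def:top}
Cut $u\in\MM^\e$ into three maps on fixed domains:
\begin{gather*}
\hat u_-(s,t)=u(\min\{s-T,-R\},t),\qquad \hat u_+(s,t)=u(\max\{s+T,R\},t),\\
\hat u_0(r,t)=u(Rr,t)\qquad(|r|\le1).
\end{gather*}
For $m\in\Mt$ the three maps are $u_-$, $u_+$ and $\chi(lr)$. The distance between two points of $\Mb$ is $|\e-\e'|$ plus the uniform distance between their triples of maps.
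\end{defn}

Convergence to a point of $\Mt$ in this metric is the same as adiabatic convergence in the sense of \cite{OZ}; see Lemma \ref{lem:adia} and Corollary \ref{cor:converse}.

\begin{thm}\label{thm:main}
Assume that every element of $\Mt$ is transversal. Then there are a continuous function $\e_0:\Mt\to(0,\infty)$ and a map
\[
\Glue:\{(\e,m)\mid m\in\Mt,\ 0\le\e<\e_0(m)\}\longrightarrow\Mb
\]
with the following properties.
\begin{enumerate}
\item $\Glue(0,m)=m$, and for $\e>0$ the point $\Glue(\e,m)$ is a Fredholm regular element of $\MM^\e$.
\item $\Glue$ is a homeomorphism onto an open neighborhood of $\Mt$ in $\Mb$.
\item Over $\e>0$ it is a diffeomorphism onto an open subset of $\Mp$.
\end{enumerate}
Thus the regular part of $\Mp$ is the interior of a smooth manifold with boundary $\Mt$, and $\Glue$ is a collar that commutes with the projections to $\e$.

If $\Mt$ is compact, $\e_0$ can be taken constant. If moreover every sequence in $\Mp$ with $\e_j\to0$ has a subsequence converging in $\Mb$, then for small $\e_0$ the map $\Glue$ is a diffeomorphism from $[0,\e_0)\times\Mt$ onto all of $\Mb\cap\{\e<\e_0\}$.
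\end{thm}

\begin{rem}
This is the main theorem of \cite{OZ}, stated there as Theorem 1.7 and made precise in Theorem 14.2 and Proposition 14.3. As in that paper, the smooth structure along $\e=0$ is the one defined by the collar, and surjectivity means surjectivity onto a neighborhood of $\Mt$. The wording of their Theorem 1.7, with a global product and no compactness hypothesis, has to be read in this way: Section \ref{sec:example} shows that the global product can fail otherwise.

Theorem \ref{thm:main} is stronger than the original in three respects. The thimbles need not be immersed at $o_\pm$. The length $l=0$ is allowed. The size of the neighborhood in the surjectivity statement does not shrink with $\e$.
\end{rem}

\subsection{The method and its relation to other results}

The proof has three steps.

First, we write $u=\phi^{\sigma(\tau)}(v)$ with $\sigma'=\e\kappa_\e$. On the neck, $v$ solves a Cauchy--Riemann equation with \emph{no zeroth order term}, for a slowly varying almost complex structure. Gradient segments become constants, so a single exponential weight suffices.

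Second, we write $v$ on the neck as a constant plus two maps defined on discs, and impose one equation on each. The unknowns now lie in the Banach space that defines $\Mt$, and the equations converge in $C^1$ to those of $\Mt$. No right inverse has to be constructed.

Third, when $v$ is given, these two equations are \emph{linear} in the two summands. Solving them shows that every nearby trajectory arises from the construction. The model is the Laurent decomposition of a holomorphic function on an annulus.

Several ingredients come from earlier work. Splitting a gluing equation by cut-off functions into one equation for each piece is the method of Hutchings and Taubes \cite[\S5]{HT}, who trace it to Donaldson \cite[Ch.~7]{DK}. Exponentially weighted spaces enlarged by the constants are standard in nodal gluing; see \cite[Part 3]{FOOO}. Shevchishin \cite[\S5.4]{Sh} treats nodal gluing by describing all pseudoholomorphic maps on a degenerating annulus. Changing variables by a flow is also familiar, and \cite[\S16.2]{OZ} does so in the $t$-direction. The point of the present paper is to do it in the $\tau$-direction, which we have not seen used for this problem, and to exploit the linearity that results.

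The convergence of thin necks to gradient segments is due to Oh \cite{Oh} and to Mundet i Riera and Tian \cite{MT}. Cant \cite{Ca} and Cant and Chen \cite{CC} give further exponential estimates. Related gluing theorems are proved for flow trees in \cite{FO,BZ} and for Morse--Bott cascades in \cite{BO,Yao}. The case $l=0$ with immersed nodes was treated in \cite{OZ0} by rescaling the target. No result of these papers, or of \cite{OZ}, is used below.

\section{Standard facts about the Floer equation}

We use the following facts from \cite{Sa} and \cite{MS}. None of them involves a degenerating domain.

\begin{itemize}
\item[(F1)] Solutions of class $W^{1,p}$, $p>2$, are smooth. Finite energy solutions approach a nondegenerate limit orbit exponentially. The moduli spaces are therefore zero sets of smooth Fredholm sections over Banach manifolds of $W^{1,p}$ maps. Near a regular solution, the moduli space of a smooth family of data is a manifold that submerses onto the parameters, and $(u,z)\mapsto u(z)$ is smooth.
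\item[(F2)] A solution of a linear Cauchy--Riemann type equation on a connected surface that vanishes on an open set vanishes identically.
\item[(F3)] If the data converge in $C^\infty_{\rm loc}$ and the solutions converge in $C^0_{\rm loc}$, then the solutions converge in $C^\infty_{\rm loc}$. (Equicontinuity excludes bubbling, and elliptic bootstrapping applies.)
\item[(F4)] \cite[Lemma 2.4]{Sa} Let $A(t)$ be a smooth loop of symmetric matrices such that $\dot x=iA(t)x$ has no nonzero one-periodic solution. Then $\p_s+i\p_t+A$ is an isomorphism $W^{1,p}(Z,\C^n)\to L^p(Z,\C^n)$ for $1<p<\infty$.
\end{itemize}

We take $p=4$. The letter $C$ denotes constants independent of $\e$.

\begin{lem}\label{lem:ends}
Let $u_j$ and $u$ be finite energy solutions for $(K_+,J_+)$ on the half-cylinder $\{s\ge a-1\}$, asymptotic to $z_+$. If $u_j\to u$ uniformly, then $\exp_u^{-1}u_j\to0$ in $W^{1,4}(\{s\ge a\})$. The same holds at the negative end.
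\end{lem}

\begin{proof}
By (F3) it suffices to show that the tails are uniformly small. Near $z_+$, write a solution as $\exp_{z_+}x$ in a unitary trivialization. Then $|Dx|\le C|x|(|x|+|\p_tx|)$, where $D$ is an operator as in (F4). Apply (F4) to $\theta x$, where $\theta(s)$ rises from $0$ to $1$ on $[k,k+1]$. With $\delta=\sup_{s\ge k}|x|$ we get
\[
\|\theta x\|_{W^{1,4}}\le C\delta+C\delta\,\|\theta x\|_{W^{1,4}} .
\]
The norm is finite by (F1), so it is at most $2C\delta$ when $\delta$ is small. For $k$ and $j$ large, $\delta$ is as small as we please for both $u_j$ and $u$.
\end{proof}

Together with (F3), this shows that Definition \ref{def:top} induces the usual topologies on $\Mt$ and on $\Mp$.

\section{Straightening the gradient segment}\label{sec:straight}

Put $S=R+1$ and
\[
\ell=\frac12\int_\R\e\kappa_\e,\qquad \sigma(\tau)=-\ell+\int_{-\infty}^\tau\e\kappa_\e .
\]
Then $|\sigma'|\le\e$ and $\sigma=\pm\ell$ for $\pm\tau\ge S$. As $\e\to0$ we have $\ell\to l$, and $\sigma(\tau)-l\tau/R\to0$ uniformly on $[-R,R]$.

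Fix a smooth function $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The \emph{straightening} of a map $u:Z\to M$ is
\[
v(\tau,t)=\phi^{-\sigma(\tau)\beta(|\tau|-T)}\bigl(u(\tau,t)\bigr).
\]
For $|\tau|\le T$ we have $\p_\tau u=d\phi^\sigma(\p_\tau v)+\e\kappa_\e J_0X_f(u)$. So the Floer equation becomes
\begin{equation}\label{eq:neck}
\p_\tau v+I_{\sigma(\tau)}(v)\,\p_tv=0\quad(|\tau|\le T),\qquad I_\sigma:=(\phi^\sigma)^*J_0 .
\end{equation}

From now on, a function on $\Sigma_\pm$ is also regarded as a function of $(\tau,t)$ by means of $s=\tau\mp T$. For $\pm\tau\ge S$ the straightening is $v=\phi^{\mp\ell\beta(\pm s)}(u)$. This substitution turns the thimble equation on $\Sigma_\pm$ into an equation
\[
\mathcal D_\pm^\ell(v):=\p_sv+J^\ell_\pm(s,t,v)\,\p_tv+Y^\ell_\pm(s,t,v)=0 .
\]
Its coefficients depend smoothly on $\ell$, and do not depend on $\ell$ for $\pm s\ge1$. For $\pm s\le0$ they are $J^\ell_\pm=I_{\pm\ell}$ and $Y_\pm^\ell=0$.

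For $m\in\Mt$ put $v_\pm=\phi^{\mp l\beta(\pm s)}(u_\pm)$. Then $v_-(o_-)=v_+(o_+)=\chi(0)$, so $\Mt$ becomes a space of \emph{nodal} solutions of $\mathcal D^l_\pm=0$. These substitutions are diffeomorphisms of the relevant Banach manifolds, so they preserve Fredholm regularity.

A sequence $(\e_j,u_j)\in\Mp$ with $\e_j\to0$ converges to $m$ if and only if its straightenings satisfy
\begin{equation}\label{eq:conv}
\sup_{\pm\tau\ge0}\dist(v_j,v_\pm)\to0\qquad\text{for both signs}.
\end{equation}
This follows from the limits of $\ell$ and $\sigma$ noted above, and from the fact that $v_\pm$ tends uniformly to $\chi(0)$ on $\{\pm s\le R-T\}$.

\section{Adiabatic convergence}

This section serves only to compare our topology with that of \cite{OZ}. Put $\Theta=[-R,R]\times S^1$. In \cite[Definition 4.5]{OZ}, a sequence $u_j\in\MM^{\e_j}$ with $\e_j\to0$ \emph{converges adiabatically} to $m$ if:
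\begin{itemize}
\item[(a)] $\int_\Theta|du_j|^2\to0$;
\item[(b)] $u_j(\Theta)\to\chi([-l,l])$ in the Hausdorff distance;
\item[(c)] $u_j\to u_\pm$ with all derivatives, uniformly on $\{\pm s\ge-k\}$, for each $k$;
\item[(d)] $\lim_{k\to\infty}\limsup_j\operatorname{diam}u_j(\pm[R,T-k]\times S^1)=0$.
\end{itemize}
Conditions (c) and (d) imply that $\hat u_{j,\pm}\to u_\pm$ uniformly.

\begin{lem}\label{lem:adia}
If $\e_j\to0$, if $\hat u_{j,\pm}\to u_\pm$ uniformly, and if {\rm(a)} holds, then $(\e_j,u_j)\to m$ in $\Mb$.
\end{lem}

\begin{proof}
First, $|du_j|$ is bounded on $\Theta$. Otherwise rescaling produces a nonconstant $J_0$-holomorphic plane. Its derivative vanishes on the part coming from $\Theta$, by (a). It also vanishes on the part coming from $R<|\tau|<R+1$, where $u_j$ tends uniformly to a constant. This is a contradiction. By (a) and the Arzel\`a--Ascoli theorem, the diameters of the loops $u_j(\tau,\cdot)$ now tend to $0$ uniformly for $|\tau|\le R$.

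Embed $M$ in $\R^N$ and extend $I_\sigma$ to a smooth, compactly supported matrix function on $\R^N$. Put $\bar v_j(\tau)=\int v_j(\tau,t)\,dt$. Since $\int\p_tv_j\,dt=0$, equation \eqref{eq:neck} and the Poincar\'e inequality give
\[
|\bar v_j'|=\Bigl|\int\bigl(I_\sigma(v_j)-I_\sigma(\bar v_j)\bigr)\p_tv_j\,dt\Bigr|\le C\int|\p_tv_j|^2dt\le C\int|\p_tu_j|^2dt .
\]
By (a), the variation of $\bar v_j$ on $[-R,R]$ tends to $0$. Also $\bar v_j(-R)\to\chi(0)$. Hence $v_j\to\chi(0)$ uniformly on $\Theta$, and \eqref{eq:conv} follows.
\end{proof}

\begin{rem}\label{rem:V}
The set $V^\e_{\zeta,\delta}$ of \cite[Definition 4.6]{OZ} is defined by requiring the quantities in (a)--(d), with $k=\frac1{2\pi}|\log\zeta|$, to be less than $\delta$. If $u_j\in\MM^{\e_j}\cap V^{\e_j}_{\zeta_j,\delta_j}$ and $\e_j,\zeta_j,\delta_j\to0$, then Lemma \ref{lem:adia} applies. So any neighborhood of $m$ contains $\MM^\e\cap V^\e_{\zeta,\delta}$ for all small $\e,\zeta,\delta$. Theorem \ref{thm:main}(2) therefore gives \cite[Proposition 14.3]{OZ} with $\delta$ independent of $\e$.
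\end{rem}

\section{The Floer equation on a fixed Banach space}\label{sec:off}

Fix $m_0\in\Mt$, with straightening $(v_-,v_+)$. Identify a neighborhood of the node with the closed unit ball $D\subset\R^{2n}=\C^n$, so that the node is $0$. Give $M$ a metric that is Euclidean on $D$. Choose $k_0>0$ so that $v_\pm$ maps $O_\pm=\{\pm s\le-k_0\}$ into $\frac14D$. Since $v_\pm$ is smooth at $o_\pm$,
\begin{equation}\label{eq:decay}
|v_\pm|+|\p_sv_\pm|+|\p_tv_\pm|\le Ce^{-2\pi|s|}\quad\text{on }O_\pm .
\end{equation}

\subsection{The nodal problem}

Define weights and spaces of $\R^{2n}$-valued functions on $Z$, or on a subcylinder, by
\[
\rho_\pm=e^{\mp\pi s}=e^{\pi(T\mp\tau)},\qquad \|y\|_{W_\pm}=\|\rho_\pm y\|_{W^{1,4}},\qquad \|y\|_{E_\pm}=\|\rho_\pm y\|_{L^4}.
\]
The Sobolev inequality gives $|y|\le C\rho_\pm^{-1}\|y\|_{W_\pm}$.

Give $\Sigma_\pm$ a metric that is smooth at $o_\pm$ and cylindrical at the puncture. Let $\mathcal X$ be the space of pairs $\xi=(\xi_-,\xi_+)$ of $W^{1,4}$ sections of $v_\pm^*TM$ with a common value $q=\xi_-(o_-)=\xi_+(o_+)$. By Hardy's inequality in the coordinate $e^{\pm2\pi(s+it)}$, the norm of $\xi_\pm$ over $O_\pm$ is equivalent to $|q|+\|\xi_\pm-q\|_{W_\pm}$. Let $\mathcal Y$ be the space of pairs of sections that are of class $E_\pm$ on $O_\pm$ and of class $L^4$ elsewhere. These are exactly the values on $\p_s$ of the $(0,1)$-forms of class $L^4$ on $\Sigma_\pm$.

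For $\xi$ in a small ball $\UU\subset\mathcal X$ about $0$, put $w_\pm=\exp_{v_\pm}\xi_\pm$. On $O_\pm$ write
\[
w_\pm=q+y_\pm,\qquad y_\pm=v_\pm+\xi_\pm-q .
\]
Thus $\xi\mapsto y_\pm$ is a bounded affine map into $W_\pm$. Let $\Phi_\ell(\xi)\in\mathcal Y$ be the pair $\mathcal D^\ell_\pm(w_\pm)$, carried back to $v_\pm$ by parallel transport. On $O_\pm$,
\begin{equation}\label{eq:Phi}
\Phi_\ell(\xi)_\pm=\p_sy_\pm+I_{\pm\ell}(q+y_\pm)\,\p_ty_\pm .
\end{equation}
The map $\Phi_\ell:\UU\to\mathcal Y$ is smooth, and $\|\Phi_\ell-\Phi_l\|_{C^1(\UU)}\le C|\ell-l|$ by the form of the coefficients of $\mathcal D^\ell_\pm$.

Put $F_0=\Phi_l$. Its zero set is a neighborhood of $m_0$ in $\Mt$. The operator $DF_0(0)$ is onto. Indeed, regularity of the thimbles solves the two linearized equations separately, and transversality lets us add kernel elements so that the values at $o_\pm$ agree. The kernel of $DF_0(0)$ is $T_{m_0}\Mt$.

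\subsection{The split equation}

\begin{choice}[Frames and cut-off functions]
Since $[-l-1,l+1]\times D$ is contractible, we can choose on it a smooth invertible matrix function $P(\sigma,x)$ with $P^{-1}I_\sigma(x)P=i$. Put
\[
P_\pm(\tau)=P(\sigma(\tau),q)\,P(\pm\ell,q)^{-1},\qquad \beta_\pm(\tau)=\beta(\mp\tau-R).
\]
\end{choice}

These satisfy
\begin{equation}\label{eq:P}
P_\pm^{-1}I_{\sigma(\tau)}(q)P_\pm=I_{\pm\ell}(q),\qquad \p_\tau P_\pm=O(\e).
\end{equation}
For $\pm\tau\ge S$ we have $P_\pm=1$, $\beta_\pm=1$ and $\beta_\mp=0$. Moreover $\beta_\pm=1$ on the support of $\beta_\mp'$.

Let $\e$ be small and $\xi\in\UU$. Put $\eta_\pm=P_\pm y_\pm$, and define $v=\Gamma_\e(\xi):Z\to M$ by
\begin{equation}\label{eq:Gamma}
v=\begin{cases}w_\pm&\pm\tau\ge S,\\ q+\beta_-\eta_-+\beta_+\eta_+&|\tau|\le S.\end{cases}
\end{equation}
The two formulas agree for $S\le\pm\tau\le T-k_0$. For $|\tau|\le S$ we have $|v-q|\le Ce^{-\pi(T-S)}$. We also write $\Gamma_0(\xi)=(w_-,w_+)$.

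Given a map $v$ and an interval $\Lambda\ni0$ with $v(\Lambda\times S^1)\subset D$, define a \emph{linear} operator on $Z$ by
\[
L_\Lambda=\p_\tau+I_{\sigma(\tau)}(\tilde v)\,\p_t,\qquad
\tilde v=\begin{cases}v&\text{on }\Lambda\times S^1,\\ v(0,0)&\text{elsewhere.}\end{cases}
\]
The jumps in the coefficient are harmless, because the operator takes values in $L^4$. Write $L_0=L_{[-S,S]}$. With $v=\Gamma_\e(\xi)$, define the smooth map $F_\e:\UU\to\mathcal Y$ by
\begin{equation}\label{eq:F}
F_\e(\xi)_\pm=\begin{cases}\Phi_\ell(\xi)_\pm&\pm\tau>S,\\ P_\pm^{-1}\bigl(L_0\eta_\pm+\beta_\mp'\eta_\mp\bigr)&\pm\tau\le S.\end{cases}
\end{equation}

\begin{lem}\label{lem:zeros}
If $F_\e(\xi)=0$, then $\Gamma_\e(\xi)$ is the straightening of a Floer trajectory in $\MM^\e$. If in addition $DF_\e(\xi)$ is onto, this trajectory is Fredholm regular.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the straightened Floer operator. For $\pm\tau>S$, the section $\mathcal F(v)$ is $F_\e(\xi)_\pm$ up to parallel transport. For $|\tau|\le S$, since $L_0q=0$ and $\beta_\pm\beta'_\mp=\beta'_\mp$,
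\[
\mathcal F(v)=L_0v=\beta_-P_-F_\e(\xi)_-+\beta_+P_+F_\e(\xi)_+ .
\]
So $\mathcal F(\Gamma_\e(\xi))=A_\xi F_\e(\xi)$, where $A_\xi:\mathcal Y\to L^4(v^*TM)$ is linear and depends smoothly on $\xi$. The map $A_\xi$ is onto, because $\beta_\pm=1$ for $\pm\tau\ge0$.

At a zero of $F_\e$ we get $\mathcal F(v)=0$ and $D\mathcal F(v)\circ D\Gamma_\e(\xi)=A_\xi\circ DF_\e(\xi)$, which gives both claims. The homotopy class is that of $\Gamma_\e(0)$, namely $B$.
\end{proof}

\begin{prop}\label{prop:C1}
$F_\e\to F_0$ in $C^1(\UU,\mathcal Y)$ as $\e\to0$.
\end{prop}

\begin{proof}
It suffices to estimate $F_\e-\Phi_\ell$, and by symmetry only its $-$ component. This vanishes for $\tau<-S$. For $\tau\ge-S$, by \eqref{eq:Phi} and \eqref{eq:P}, it equals
\[
a\,\p_ty_-+P_-^{-1}(\p_\tau P_-)\,y_-+\beta_+'P_-^{-1}P_+\,y_+,
\]
where
\[
a=P_-^{-1}\bigl(I_\sigma(\tilde v)-I_\sigma(q)\bigr)P_--\bigl(I_{-\ell}(q+y_-)-I_{-\ell}(q)\bigr).
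\]
Each of the following bounds holds together with one derivative in $\xi\in\UU$. The functions $y_\pm$ are bounded in $W_\pm$, and $P_\pm$ and their inverses are bounded in $L^\infty$. On $\{\tau\ge-S\}$, both $y_-$ and $\tilde v-q$ are $O(e^{-\pi(T-S)})$ in $L^\infty$, and hence so is $a$. Next, $\p_\tau P_-=O(\e)$. Finally, on the support of $\beta_+'$,
\begin{equation}\label{eq:ratio}
\rho_-/\rho_+=e^{2\pi\tau}\le e^{-2\pi R}.
\end{equation}
Therefore
\[
\|F_\e-\Phi_\ell\|_{C^1(\UU)}\le C\bigl(e^{-\pi(T-S)}+\e+e^{-2\pi R}\bigr),
\]
which tends to $0$ by \eqref{eq:RT}.
\end{proof}

\section{Surjectivity}

\begin{lem}\label{lem:linear}
There are $c,C>0$ with the following property. If $\e<c$ and $\tilde v:Z\to D$ is measurable with $|\tilde v|\le c$, then $\p_\tau+I_{\sigma(\tau)}(\tilde v)\p_t$ is an isomorphism $W_\pm\to E_\pm$ on $Z$, with inverse of norm at most $C$.
\end{lem}

\begin{proof}
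Conjugate by the multiplication operator $\rho_\pm^{-1}P(\sigma(\tau),0)$. The result is an operator $W^{1,4}\to L^4$ within $O(c)$ of $\p_\tau+i\p_t\pm\pi$. The latter is invertible by (F4).
\end{proof}

\begin{prop}\label{prop:surj}
Let $r>0$. Every point of $\Mb$ sufficiently close to $m_0$ has straightening $\Gamma_\e(\xi)$ for some $\xi\in\UU$ with $\|\xi\|<r$ and $F_\e(\xi)=0$.
\end{prop}

\begin{proof}
For points of $\Mt$ this follows from (F3) and Lemma \ref{lem:ends}. So let $(\e_j,u_j)\to m_0$ with $\e_j>0$. We find $\xi$ for all large $j$. We drop the index and write $v$ for the straightening of $u_j$.

Fix a large number $k\ge k_0$; the constants $C$ below do not depend on it. Put $T'=T-k$. By \eqref{eq:conv} and \eqref{eq:decay}, for large $j$ we have $T'>S+1$ and
\[
|v|\le Ce^{-2\pi k}\le c\qquad\text{for }|\tau|\le T'.
\]
So Lemma \ref{lem:linear} applies to the three operators
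\[
L=L_{[-T',T']},\qquad L_-=L_{[-T',S]},\qquad L_+=L_{[-S,T']}.
\]
Note that $L_\pm=L$ on the support of $\beta_\pm$, and that $L_\pm=L_0$ for $\pm\tau\le S$.

\smallskip
\emph{Step 1: the two summands.} Let $\theta(\tau)=\beta(|\tau|-T'+1)$. By \eqref{eq:neck},
\[
L(\theta v)=\theta'v=g_-+g_+,
\]
where $g_\pm$ is supported in $T'-1\le\pm\tau\le T'$. There $\rho_\pm\le e^{\pi(k+1)}$, so $\|g_\pm\|_{E_\pm}\le Ce^{-\pi k}$. Consider the linear system
\begin{equation}\label{eq:system}
L_-\eta_-+\beta_+'\eta_+=g_-,\qquad L_+\eta_++\beta_-'\eta_-=g_+
\end{equation}
on $Z$, for $(\eta_-,\eta_+)\in W_-\times W_+$. Its diagonal part has a uniformly bounded inverse. Its off-diagonal part has norm $O(e^{-2\pi R})$, by \eqref{eq:ratio} and its mirror image. So for large $j$ there is a solution with
\begin{equation}\label{eq:eta}
\|\eta_\pm\|_{W_\pm}\le Ce^{-\pi k}.
\end{equation}

\smallskip
\emph{Step 2: the remainder is constant.} Put $h=\theta v-\beta_-\eta_--\beta_+\eta_+$. Multiplying the equations \eqref{eq:system} by $\beta_-$ and $\beta_+$ and adding, we get $Lh=0$.

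For $\pm\tau>T'$ the operator $L$ has constant coefficients. So there $h$ is a holomorphic function of $z=e^{\mp2\pi(\tau+it)}$, for a constant complex structure on $\R^{2n}$. It grows at most like $e^{\pi|\tau|}=|z|^{-1/2}$, so both singularities are removable.

Let $q$ be the limit of $h$ at $\tau=+\infty$. Then $h-q$ and $dh$ are $O(e^{-2\pi\tau})$ as $\tau\to+\infty$, and bounded as $\tau\to-\infty$. Hence $h-q\in W_-$. Since $L(h-q)=0$, Lemma \ref{lem:linear} gives $h\equiv q$. Thus
\begin{equation}\label{eq:laurent}
v=q+\beta_-\eta_-+\beta_+\eta_+\qquad\text{for }|\tau|\le T'-1 .
\end{equation}
Evaluating at $(0,0)$ gives $|q|\le|v(0,0)|+Ce^{-\pi T}$, which tends to $0$ as $j\to\infty$.

\smallskip
\emph{Step 3: the zero of $F_\e$.} Form $P_\pm$ with this $q$, and define $w_\pm:\Sigma_\pm\to M$ by
\[
w_\pm=v\quad(\pm\tau\ge S),\qquad w_\pm=q+P_\pm^{-1}\eta_\pm\quad(\pm\tau\le T'-1).
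\]
These agree on the overlap by \eqref{eq:laurent}. Put $\xi_\pm=\exp_{v_\pm}^{-1}w_\pm$.

On $\{\pm s\ge-k-1\}$ we have $\xi_\pm\to0$ in $W^{1,4}$ as $j\to\infty$, by Lemma \ref{lem:ends} and because $\ell\to l$. On $\{\pm s\le-k-1\}$, the function $\xi_\pm-q=P_\pm^{-1}\eta_\pm-v_\pm$ has $W_\pm$-norm at most $Ce^{-\pi k}$, by \eqref{eq:eta} and \eqref{eq:decay}. So $\xi\in\mathcal X$ and $\limsup_j\|\xi\|\le Ce^{-\pi k}$. We choose $k$ so that this bound is less than $r$ and less than the radius of $\UU$.

By \eqref{eq:laurent}, $\Gamma_\e(\xi)=v$. For $\pm\tau>S$ we have $F_\e(\xi)_\pm=0$ because $w_\pm=v$ is a solution. For $\pm\tau\le S$ it vanishes by \eqref{eq:system}, since there $L_\pm=L_0$ and $g_\pm=0$.
\end{proof}

\begin{cor}\label{cor:converse}
If $(\e_j,u_j)\in\Mp$ converges to $m_0$ in $\Mb$, then it converges adiabatically.
\end{cor}

\begin{proof}
Conditions (b) and (d) are immediate, and (c) follows from (F3) applied to translates. By Proposition \ref{prop:surj}, $v_j$ has the form \eqref{eq:Gamma}. H\"older's inequality then gives $\|dv_j\|_{L^2(\Theta)}\le Ce^{-\pi(T-S)}$. Since $|du_j|\le C(|dv_j|+\e_j)$ on $\Theta$ and $\e_j^2R\to0$, condition (a) holds.
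\end{proof}

\section{Completion of the proof of the main theorem}

We identify solutions with their straightenings. The map $\Gamma_\e$ depends on $m_0$, and it involves translation by $T(\e)$, which is not differentiable on Sobolev spaces. Both difficulties disappear if we describe the \emph{inverse} of the gluing map.

\subsection{The inverse map}

Embed $M$ in $\R^N$ and put $Q_\pm=\{1\le\pm s\le2\}$. Straightening is the identity on $Q_\pm$. Define
\[
\res:\Mb\to\mathcal H:=L^2(Q_-\sqcup Q_+,\R^N),\qquad \res(\e,u)=(\hat u_-|_{Q_-},\hat u_+|_{Q_+}).
\]
This map is continuous. By (F1) it is smooth on $\Mt$ and on the regular part of $\Mp$. By (F2) it is an immersion on $\Mt$.

The tubular neighborhood theorem gives a smooth map $\pr$ from a neighborhood of $\res(m_0)$ in $\mathcal H$ to $\Mt$. It sends $\res(m)+\nu$ to $m$, for $m$ near $m_0$ and small $\nu$ orthogonal to $d\res(T_m\Mt)$. Put
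\[
\Psi=(\e,\pr\circ\res).
\]
The germ of $\Psi$ at a point $m\in\Mt$ near $m_0$ depends only on $m$, and $\Psi(m)=(0,m)$.

\begin{prop}\label{prop:local}
$\Psi$ is a homeomorphism from an open neighborhood $\VV$ of $m_0$ in $\Mb$ onto an open subset of $[0,\infty)\times\Mt$. Over $\e>0$, the set $\VV$ consists of regular solutions and $\Psi$ is a diffeomorphism.
\end{prop}

\begin{proof}
Use a chart of $\Mt$ at $m_0$, shrink $\UU$, and put
\[
G_\e(\xi)=\bigl(F_\e(\xi),\ \pr(w_-|_{Q_-},w_+|_{Q_+})\bigr).
\]
The second component does not depend on $\e$, and its derivative at $0$ is the identity on $\ker DF_0(0)=T_{m_0}\Mt$. So $DG_0(0)$ is invertible. By Proposition \ref{prop:C1}, $G_\e\to G_0$ in $C^1$.

The inverse function theorem now gives $r,\e_1>0$ and an open set $U\ni m_0$ with the following property. For $0\le\e<\e_1$, the map $G_\e$ is a diffeomorphism from $\{\|\xi\|<r\}$ onto an open set containing $\{0\}\times U$, and
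\begin{equation}\label{eq:lip}
\|\xi-\xi'\|\le C\|G_\e(\xi)-G_\e(\xi')\|.
\end{equation}
For $m\in U$ put
\[
\xi(\e,m)=G_\e^{-1}(0,m),\qquad \gamma(\e,m)=\Gamma_\e(\xi(\e,m)).
\]
By Lemma \ref{lem:zeros}, $\gamma(\e,m)$ is a regular element of $\MM^\e$ when $\e>0$. By construction $\Psi\circ\gamma=\mathrm{id}$, and after shrinking $U$ we have $\gamma(0,m)=m$.

By Proposition \ref{prop:surj}, there is an open set $\VV\ni m_0$ with $\Psi(\VV)\subset[0,\e_1)\times U$, all of whose points come from zeros of $F_\e$ with $\|\xi\|<r$. Since $G_\e$ is injective on that ball, $\gamma\circ\Psi=\mathrm{id}$ on $\VV$.

Over $\e>0$, the set $\VV$ is a manifold on which $\e$ is a submersion and $\Psi$ is smooth. On each fiber, $\Psi$ has the smooth inverse $\gamma(\e,\cdot)$. So $\Psi$ is an injective local diffeomorphism there.

At $\e=0$, inequality \eqref{eq:lip} gives
\[
\|\xi(\e,m')-\xi(0,m)\|\le C\bigl(|m'-m|+\|F_\e-F_0\|_{C^0}\bigr).
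\]
By \eqref{eq:Gamma} and \eqref{eq:conv}, it follows that $\gamma(\e,m')\to m$ as $(\e,m')\to(0,m)$. So for $m\in\VV\cap\Mt$, the set $\Psi(\VV)$ is a neighborhood of $(0,m)$, and $\Psi^{-1}=\gamma$ is continuous at that point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Cover $\Mt$ by sets $\VV_i$ as in Proposition \ref{prop:local}. The maps $\Psi_i$ agree pairwise near each point of $\Mt$ where both are defined. Hence so do their inverses $\gamma_i$, near the points of $\{0\}\times\Mt$.

Such maps on a metrizable space always patch, by the following standard argument. Take a locally finite family of open sets $\VV_i'$ covering $\Mt$ with $\overline{\VV_i'}\subset\VV_i$. Consider the points $x\in\bigcup\VV_i'$ such that $\Psi_i=\Psi_j$ near $x$ whenever $x\in\overline{\VV_i'}\cap\overline{\VV_j'}$. They form an open neighborhood of $\Mt$, on which the $\Psi_i|_{\VV'_i}$ define a single map $\Psi$. In the same way the $\gamma_i$ define a map $\Glue$ near $\{0\}\times\Mt$.

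Locally $\Glue$ is one of the $\gamma_i$. So it satisfies (1), it is a local homeomorphism, and it is a local diffeomorphism over $\e>0$. On a smaller neighborhood of $\{0\}\times\Mt$ we have $\Psi\circ\Glue=\mathrm{id}$, so $\Glue$ is injective there. This neighborhood contains $\{\e<\e_0(m)\}$ for some positive continuous function $\e_0$. This proves (1)--(3).

If $\Mt$ is compact, replace $\e_0$ by its minimum. If the last assertion of the theorem failed, there would be a sequence outside the image of $\Glue$ with $\e_j\to0$. A subsequence would converge to a point of $\Mt$, contradicting (2). \qed

\section{Discussion and an example}\label{sec:example}

\subsection{The immersion condition}

The derivatives of $u_\pm$ at $o_\pm$ play no role above. In \cite[\S17.1]{OZ}, approximate solutions with extra Laurent terms of intermediate degree are offered as evidence that surjectivity needs immersed joint points. Proposition \ref{prop:surj} explains where such terms go. They are absorbed into $\eta_\pm$, and a true solution of this kind is glued from a \emph{neighboring} point of $\Mt$.

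We have not treated the generic validity of transversality, or the variants for pearl complexes in \cite[\S16]{OZ}. These are separate from the main theorem.

\subsection{A global product needs compactness}

Let $M=\C P^1=\C\cup\{\infty\}$, with the standard complex structure throughout. Let $f$ be the multiple of the height function for which $J_0X_f(u)=u$. Take $K_\pm=-(1-\beta(\pm s))f$, $z_-=0$ and $z_+=\infty$. Both orbits are nondegenerate.

The Floer equation reads $\p_\tau u+i\p_tu=\lambda(\tau)u$, with $\lambda=-1$ at both ends. Its solutions are
\[
u=e^{\int\lambda}\,\varphi\bigl(e^{2\pi(\tau+it)}\bigr),
\]
and the asymptotic conditions say that $\varphi$ is rational with $\varphi(0)=0$ and $\varphi(\infty)=\infty$. Let $B$ be the class with $\deg\varphi=1$. Then $\MM^\e\cong\C^*$ for every $\e$.

Thimbles correspond to rational maps with $\varphi_-(0)=0$, respectively $\varphi_+(\infty)=\infty$. They are regular, since in degree $d$ the linearized operator is $\bar\partial$ on a line bundle of degree $2d-1\ge-1$. In a configuration of class $B$, one thimble is constant and the other is given by $cz$ with $c\in\C^*$. Evaluation at the joint point is a submersion on thimbles of degree one, so every configuration is transversal. Thus
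\[
\Mt\cong\C^*\sqcup\C^*,
\]
which is not diffeomorphic to $\MM^\e$. Prescribing the classes of the two thimbles does not restore the unrestricted statement: for the degrees $(2,-1)$, the space $\Mt$ is empty and $\MM^\e$ is not. So the last assertion of Theorem \ref{thm:main} is false without its compactness hypotheses.

\end{document}
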